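\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{question*}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
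\newcommand{\LL}{\mathcal L}
\newcommand{\GG}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Classification of conformal measures]{Classification of conformal measures for entire maps of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify conformal measures for transcendental entire maps $f$ of finite order which have a bounded singular set and satisfy a derivative growth condition on one fibre. If $f$ is hyperbolic, then for every $t$ greater than the hyperbolic dimension the ergodic $t$-conformal measures form a circle. A point of this circle records the rate at which orbits escape to infinity, and a conformal measure is determined by the distribution of this rate, which can be arbitrary. For measures on the escaping set we need no assumption on the singular orbits. In particular, we find the ergodic components of the Lebesgue measure on the escaping set. For the sine family, whose non-ergodicity was discovered by C.~McMullen, the components are measures of Hausdorff dimension one.
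\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\C$ be a transcendental entire function with iterates $f^n$. We write $J(f)\subset\C$ for its \emph{Julia set} and
\[
I(f)=\{z\in\C: f^n(z)\to\infty\}
\]
for its \emph{escaping set}. Let $\Sing(f)$ be the set of critical and finite asymptotic values of $f$, and let $\PP(f)$ be the union of their forward orbits. The map belongs to the class $\BB$ if $\Sing(f)$ is bounded, and then $I(f)\subset J(f)$ (see \cite{EL92}). It is \emph{hyperbolic} if $\overline{\PP(f)}$ is a compact set disjoint from $J(f)$. For $t>0$, a Borel probability measure $m$ on $J(f)$ is called $t$-\emph{conformal} if
\[
m(f(A))=\int_A|f^*|^t\,dm,\qquad\text{where}\quad f^*(z)=\frac{(1+|z|^2)f'(z)}{1+|f(z)|^2},
\]
whenever $f$ is injective on the Borel set $A$. It is \emph{ergodic} if every completely invariant Borel set has measure $0$ or $1$.

Conformal measures were brought to complex dynamics by D.~Sullivan \cite{Sul83}. For a rational map, their least exponent is the hyperbolic dimension \cite{DU91,Prz99}. If the rational map is hyperbolic, then there is only one exponent and only one measure.

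For a hyperbolic entire map, the \emph{hyperbolic dimension} $t_0$ is the Hausdorff dimension of $J(f)\setminus I(f)$. M.~Urba\'nski and A.~Zdunik \cite{UZ03} constructed a $t_0$-conformal measure for hyperbolic exponential maps. V.~Mayer and M.~Urba\'nski extended the theory to maps of finite order with a derivative growth condition \cite{MU08,MU10} and to maps with H\"older tracts \cite{MU20}; see also the survey \cite{MUs}. Motivated by a question of R.~D.~Mauldin, K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik \cite{BKZ18} proved that a zero of the topological pressure $P(f,t)$ gives a $t$-conformal measure. In the other direction, they showed that if a $t$-conformal measure exists, then either $P(f,t)=0$, or $P(f,t)<0$ and the measure is carried by $I(f)$. Later, Mayer and Zdunik \cite{MZ21} found hyperbolic entire maps with no conformal measure on $J(f)\setminus I(f)$.

Little is known about the second alternative, although it covers all exponents $t>t_0$ and contains the most classical example. C.~McMullen \cite{McM87} proved that the Julia set of $\lambda\sin z$ has positive area and that the area, which is $2$-conformal, is not ergodic on it. (The non-ergodicity of $e^z$ was proved by M.~Lyubich \cite{Lyu87}.) K.~Thomsen \cite{Tho16} obtained locally finite conformal measures with exponents above $t_0$ for hyperbolic exponential maps. For countable Markov shifts, O.~Shwartz \cite{Shw19} represented the conformal measures of a transient potential by an abstract Martin boundary. These results leave the following open, even for hyperbolic exponential and sine maps.

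\begin{question*}
What are all the conformal measures of an entire map? In particular, what are the ergodic components of the area on its escaping set?
\end{question*}

We answer this question in the following class.

\begin{defn}\label{def:R}
A transcendental entire map $f\in\BB$ belongs to the class $\RR$ if it has finite order and, for $w$ of sufficiently large modulus, there exist $c,\alpha>0$ such that
\begin{equation}\label{eq:growth}
|zf'(z)|\ge c|z|^\alpha\qquad\text{for all } z\in f^{-1}(w).
\end{equation}
For $f\in\RR$ we put
\[
\Theta=\Theta(f)=\inf\Big\{t>0:\ \sum_{z\in f^{-1}(w)}\frac{|z|^\varepsilon}{|zf'(z)|^{t}}<\infty\ \text{ for some }\varepsilon>0\Big\}.
\]
\end{defn}

Neither the condition nor $\Theta$ depends on $w$ (Lemma~\ref{lem:pair}), and we always have $\Theta<2$ (Proposition~\ref{prop:Theta}).

\begin{ex}\label{ex:class}
Condition \eqref{eq:growth} is the derivative growth condition of \cite{MU08}, imposed on a single fibre. If $f$ has order $\rho$, then $\Theta\le\rho/\alpha$. One can take $\alpha=\rho$ for exponential maps, for trigonometric polynomials, and for the maps $Pe^Q$ and $\int Pe^Q$ with polynomials $P,Q$. When such a map is hyperbolic, $\Theta\le1<t_0$ by \cite{BKZ09}.

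The class $\RR$ also contains maps with fractal tracts. Let $f$ be a Poincar\'e function, $f(\lambda z)=p(f(z))$, of a topological Collet--Eckmann polynomial $p$ with connected Julia set. Write $z=\lambda^n\zeta$ with $\zeta$ in a small fixed annulus around $0$. Then $zf'(z)=\zeta f'(\zeta)(p^n)'(f(\zeta))$, and \eqref{eq:growth} holds because $|(p^n)'|$ is exponentially large on $p^{-n}(w)$ (see \cite{PRS03}).
\end{ex}

The invariant which classifies the measures is defined in the same way for all maps and all exponents. Let $E(s)=e^s-1$. The \emph{potential} of a point $z\in I(f)$ is
\[
\kappa(z)=\lim_{n\to\infty}E^{-n}(\ln|f^n(z)|)\in[0,\infty).
\]
The limit exists and $\kappa\circ f=E\circ\kappa$ (Lemma~\ref{lem:kappa}). Essentially the same quantity was used by D.~Schleicher and J.~Zimmer \cite{SZ03} to parametrise the rays of exponential maps. The space of orbits
\[
\T=(0,\infty)/(s\sim E(s))
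\]
is a circle, and we write $[s]$ for the class of $s$. If $\kappa(z)>0$, we call $\Phi(z)=[\kappa(z)]$ the \emph{phase} of $z$. The sets
\[
I_\theta=\{z\in I(f):\kappa(z)>0,\ \Phi(z)=\theta\},\qquad\theta\in\T,
\]
are disjoint and completely invariant.

\begin{thmA}
Let $f\in\RR$ be hyperbolic, with hyperbolic dimension $t_0$. Then $\Theta\le t_0$ and the following hold.
\begin{itemize}
\item[\rm(a)] If $t>t_0$, then each set $I_\theta$ carries exactly one $t$-conformal measure $m_\theta$, and these are precisely the ergodic $t$-conformal measures. The map
\[
\sigma\mapsto\int_\T m_\theta\,d\sigma(\theta)
\]
is an affine homeomorphism from the space of probability measures on the circle $\T$ onto the space of all $t$-conformal measures. Its inverse is $m\mapsto\Phi_*m$.
\item[\rm(b)] If $\Theta<t_0$, then there is exactly one $t_0$-conformal measure, and it vanishes on $I(f)$.
\end{itemize}
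\end{thmA}

There are no $t$-conformal measures for $t<t_0$ by \cite{BKZ12,BKZ18}. So if $\Theta<t_0$, Theorem~A lists all conformal measures of all exponents. Part (b) is close to results of \cite{UZ03,MU10,MU20} and is included to complete the list. Part (a) follows from a more general theorem, in which the singular orbits are arbitrary. Denote by $\EE_t$ the set of $t$-conformal measures which are carried by $I(f)$ and have no atoms at critical points.

\begin{thmB}
Let $f\in\RR$. If $t<\Theta$, then $\EE_t$ is empty. If $t>\Theta$, then the following hold.
\begin{itemize}
\item[\rm(a)] Every $m\in\EE_t$ is non-atomic, and $\kappa>0$ holds $m$-almost everywhere.
\item[\rm(b)] Each set $I_\theta$ carries at most one measure $m_\theta\in\EE_t$. This measure is ergodic, and the set $\T_t$ of phases for which it exists is Borel. The map $m\mapsto\Phi_*m$ is a bijection from $\EE_t$ onto the set of probability measures on $\T_t$, with inverse $\sigma\mapsto\int m_\theta\,d\sigma(\theta)$.
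\item[\rm(c)] Suppose that $\PP(f)$ is bounded. If the Poincar\'e series
\[
G(w)=\sum_{n=0}^\infty\ \sum_{z\in f^{-n}(w)}|(f^n)^*(z)|^{-t}
\]
converges for large $|w|$, then $\T_t=\T$. Otherwise $\T_t=\emptyset$. In the first case $m_\theta$ depends continuously on $\theta$, and
\[
m_\theta=\lim_{k\to\infty}\frac1{G(w_k)}\sum_{n=0}^\infty\ \sum_{z\in f^{-n}(w_k)}\frac{\delta_z}{|(f^n)^*(z)|^{t}}
\]
for every sequence $w_k\to\infty$ such that $[\ln|w_k|]\to\theta$.
\end{itemize}
\end{thmB}

Part (c) identifies the Martin boundary at infinity with the circle $\T$. Since $\Theta<2$, Theorem~B applies to the Lebesgue measure and gives its ergodic decomposition.

\begin{thmC}
Let $f\in\RR$ and suppose that $I(f)$ has positive area. Then almost every escaping point has positive potential, and each $I_\theta$ has zero area. Every completely invariant Borel subset of $I(f)$ coincides, up to a set of zero area, with $\Phi^{-1}(A)$ for a Borel set $A\subset\T$. The ergodic components of the normalised spherical area on $I(f)$ are the measures $m_\theta$ for $t=2$.
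\end{thmC}

For the exponential and sine families we also compute the dimension of these measures. It does not depend on the exponent.

\begin{thmD}
Let $f(z)=\lambda e^z+\lambda'e^{-z}$ with $\lambda\ne0$, and let $t>1$ and $\theta\in\T_t$. Then $m_\theta$ is carried by a set of Hausdorff dimension $1$ and vanishes on all Borel sets of smaller dimension.
\end{thmD}

\begin{rem}
Theorem~B leaves out the single exponent $t=\Theta$, and Theorem~A leaves out $t=t_0$ when $t_0=\Theta$. We make no claim about maps outside $\RR$.
\end{rem}

The proofs compare the inverse branches of $f$ at points $w$ for which $\ln|w|$ is known up to a bounded factor. Almost all the weight of the preimages $z$ of $w$ lies where $\ln|z|$ is comparable to $\ln\ln|w|$. Hence a weighted backward orbit keeps its phase, and a coupling argument of Doeblin's type shows that it forgets everything else (Section~\ref{sec:constr}). The idea of producing conformal measures by sending the base point of a Poincar\'e series to infinity is classical; see \cite{Sul87,Tho16,Shw19}.

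\section{Preliminaries}

\subsection*{Notation}
Throughout the paper $f\in\RR$. The Euclidean disc with centre $z$ and radius $\rho$ is $\D(z,\rho)$. The letters $c,C$ denote positive constants which may change from line to line, and $\asymp$ means equality up to such factors. We write $m(g)=\int g\,dm$. Measures are given the topology of weak convergence on bounded continuous functions. We put
\[
x(z)=\ln|z|,\qquad Df(z)=\left|\frac{zf'(z)}{f(z)}\right|.
\]
Thus $Df$ is the derivative in the cylindrical metric $|dz|/|z|$. The distance in this metric is denoted by $d$.

\subsection*{Conformal measures and transfer operators}
For a given $t>0$ and a Borel function $g\ge0$ let
\[
\LL g(w)=\sum_{z\in f^{-1}(w),\ f'(z)\ne0}|f^*(z)|^{-t}g(z),\qquad \GG g=\sum_{n=0}^\infty\LL^ng .
\]
Outside $\PP(f)$ we have $G=\GG1$. With $\omega(z)=(|z|+|z|^{-1})^t$,
\begin{equation}\label{eq:omega}
|f^*(z)|^{-t}=Df(z)^{-t}\,\frac{\omega(f(z))}{\omega(z)}.
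\end{equation}
The set of non-critical points is a countable disjoint union of Borel sets on which $f$ is injective. Therefore a $t$-conformal measure without atoms at critical points satisfies
\begin{equation}\label{eq:fixed}
m(\LL g)=m(g)\qquad\text{for all Borel } g\ge0 .
\end{equation}
In particular, preimages of null sets are null. Conversely, a probability measure on $J(f)$ which satisfies \eqref{eq:fixed} and has no atoms at critical values is $t$-conformal; to see this, take $g=\one_A|f^*|^t$.

\subsection*{Distortion estimates}
We use the logarithmic coordinates of A.~Eremenko and M.~Lyubich \cite{EL92}. Fix $r_0\ge1$ such that $\D(0,e^{r_0})$ contains $f(0)$ and $\overline{\Sing(f)}$, and also $\overline{\PP(f)}$ if this set is bounded. Let $H=\{\re\xi>r_0\}$. For each component of $f^{-1}(\{x>r_0\})$ there is a univalent map $\varphi_j:H\to\C$ such that $\exp\varphi_j$ maps $H$ conformally onto this component and $f(\exp\varphi_j(\xi))=e^\xi$. The preimages of $e^\xi$ are the distinct points
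\[
z=\exp\varphi_j(\xi+2\pi ik),\quad k\in\Z,\qquad\text{and}\qquad Df(z)=|\varphi_j'(\xi+2\pi ik)|^{-1}.
\]
The domain $\varphi_j(H)$ contains no disc of radius greater than $\pi$, so Koebe's theorems give
\begin{equation}\label{eq:koebe}
|\varphi_j'(\xi)|\le\frac{8\pi}{\re\xi},\qquad\left|\frac{\varphi_j''(\xi)}{\varphi_j'(\xi)}\right|\le\frac8{\re\xi}\qquad\text{for }\re\xi\ge2r_0 .
\end{equation}
Let $V_0=\{x\ge2r_0\}$. Integrating \eqref{eq:koebe} along paths, we obtain the following.

\begin{lem}\label{lem:pair}
Let $\gamma$ be a path in $V_0$ from $w$ to $\tilde w$ and let $\Delta=\int_\gamma|d\zeta|/(|\zeta|\ln|\zeta|)$. Lifting $\gamma$ gives a bijection $z\mapsto\tilde z$ from $f^{-1}(w)$ to $f^{-1}(\tilde w)$ such that
\[
d(z,\tilde z)\le8\pi\Delta,\qquad|\ln Df(z)-\ln Df(\tilde z)|\le8\Delta .
\]
Any $w,\tilde w\in V_0$ can be joined by a path with $\Delta\le d(w,\tilde w)/\min(x(w),x(\tilde w))$, and by a path with $\Delta\le|\ln(x(w)/x(\tilde w))|+\pi$.
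\end{lem}

Part (b) of the next lemma is a form of \cite[Lemma~5.1]{BKZ18}.

\begin{lem}\label{lem:b}
There exist $b\ge1$ and $r_1\ge2r_0+1$ such that for $x(w)\ge r_1$:
\begin{itemize}
\item[\rm(a)] every $z\in f^{-1}(w)$ satisfies $x(z)\ge b^{-1}\ln x(w)$;
\item[\rm(b)] some $z\in f^{-1}(w)$ satisfies $x(z)\le b\ln x(w)$ and $Df(z)\le x(w)^b$. For this point, $Df(z)^{-t}/\omega(z)\ge2^{-t}x(w)^{-2bt}$.
\end{itemize}
\end{lem}
\begin{proof}
Since $f$ has finite order, $\ln|f(z)|\le|z|^b$ for some $b$ and all large $|z|$. This gives (a). For (b), fix $\tilde w$ with $x(\tilde w)=2r_0$ and one of its preimages, apply Lemma~\ref{lem:pair} with $\Delta\le\ln x(w)+\pi$, and enlarge $b$.
\end{proof}

\subsection*{Pressure for hyperbolic maps}
The following results are needed only for Theorem~A. They are contained in \cite[Theorems A and B]{BKZ12} and \cite[Theorems A and C, Propositions 3.3 and 3.6]{BKZ18}.

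\begin{thm}\label{thm:BKZ}
Let $f$ be a hyperbolic transcendental entire map.
\begin{itemize}
\item[\rm(a)] The pressure $P(f,t)=\lim_{n}\frac1n\ln\LL^n1(w)$ exists, possibly infinite, and does not depend on $w\in J(f)$. It is positive for $t<t_0$, non-positive for $t=t_0$ and negative for $t>t_0$.
\item[\rm(b)] If $P(f,t)=0$, then a $t$-conformal measure exists.
\item[\rm(c)] If $m$ is a $t$-conformal measure, then $P(f,t)\le0$, with equality if $m(I(f))<1$. Moreover, $m$ is positive on non-empty open subsets of $J(f)$.
\end{itemize}
\end{thm}

\section{Introductory results}

We begin with the potential.

\begin{lem}\label{lem:kappa}
The limit $\kappa(z)\in[0,\infty)$ exists for every $z\in I(f)$, and $\kappa(f(z))=E(\kappa(z))$. It does not change if the numbers $x(f^n(z))$ are multiplied by factors bounded away from $0$ and $\infty$.
\end{lem}
\begin{proof}
If $0<s<s'$, then $E^n(s')/E^n(s)\to\infty$. Hence bounded factors affect neither the existence nor the value of the limit. Let $y_n=2b\,x(f^n(z))$. By Lemma~\ref{lem:b}(a), $y_{n+1}\le2be^{y_n/2}\le E(y_n)$ for large $n$. So $E^{-n}(y_n)$ is eventually non-increasing, and it converges. The functional equation is immediate.
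\end{proof}

Next we study the sums
\[
Z(t,\varepsilon,w)=\sum_{z\in f^{-1}(w)}|z|^\varepsilon Df(z)^{-t},\qquad w\in V_0 .
\]
By Lemma~\ref{lem:pair}, their finiteness does not depend on $w$. Since $Df$ is bounded below on the fibre, for every $t>\Theta$ the sum is finite for some $\varepsilon>0$.

\begin{lem}\label{lem:uniform}
If $Z(t,\varepsilon,\cdot)$ is finite, then it is bounded on $\{x\ge2r_0+1\}$.
\end{lem}
\begin{proof}
The function $\psi_j=\varepsilon\re\varphi_j+t\ln|\varphi_j'|$ is harmonic in $H$. By \eqref{eq:koebe}, it is $O(\ln|\xi|)$ for $\re\xi\ge2r_0$. So in this half-plane it is the Poisson integral of its boundary values. Let $P_a$ be the Poisson kernel at distance $a$ from the boundary. By Jensen's inequality,
\[
e^{\psi_j(2r_0+a+iy)}\le\int_{-\infty}^\infty P_a(y-y')\,e^{\psi_j(2r_0+iy')}\,dy'.
\]
We have $\sum_kP_a(y+2\pi k)\le C$ for $a\ge1$. Summing over $j$ and $k$, we get
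\[
Z(t,\varepsilon,w)\le C\int_0^{2\pi}Z(t,\varepsilon,e^{2r_0+iy})\,dy\qquad\text{for }x(w)\ge2r_0+1 .
\]
The integral is finite by Lemma~\ref{lem:pair}.
\end{proof}

The proof of part (b) below is a mean porosity argument of the kind used for H\"older domains in \cite{JM95,KR97}; compare also \cite{MU20}.

\begin{prop}\label{prop:Theta}
{\rm(a)} If $\LL^21(w)<\infty$ for some $w\in V_0$, then $t\ge\Theta$.

{\rm(b)} We have $\Theta<2$.
\end{prop}
\begin{proof}
(a) All but finitely many $z\in f^{-1}(w)$ satisfy $x(z)\ge r_1$. By \eqref{eq:omega} and Lemma~\ref{lem:b}(b), the sum of $Df(z)^{-t}x(z)^{-2bt}$ over these points is finite. By \eqref{eq:growth}, this gives $Z(t',\alpha(t'-t)/2,w)<\infty$ for every $t'>t$.

(b) Let $\xi_0=2r_0+1$ and $w=e^{\xi_0}$. Let $Y$ be the union of the disjoint sets
\[
\varphi_j(\D(\xi_0+2\pi ik,1))+2\pi il,\qquad k,l\in\Z .
\]
By \eqref{eq:koebe}, such a set has bounded diameter and area comparable to $Df(z)^{-2}$, where $z$ is the corresponding preimage of $w$. Let $Y_n=\{\zeta\in Y:n\le\re\zeta\le n+1,\ 0\le\im\zeta\le2\pi\}$. We claim that
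\begin{equation}\label{eq:area}
\operatorname{area}(Y_n)\le Ce^{-\eta n}\qquad\text{for some }\eta>0 .
\end{equation}
This gives $Z(2,\varepsilon,w)<\infty$ for $\varepsilon<\eta$. Then H\"older's inequality yields
\[
Z(2-\tau,\varepsilon/2,w)\le Z(2,\varepsilon,w)^{1-\tau/2}\Big(\sum_{z\in f^{-1}(w)}|z|^{-\varepsilon(1-\tau)/\tau}\Big)^{\tau/2},
\]
which is finite for small $\tau>0$ because $f$ has finite order. So it remains to prove \eqref{eq:area}.

Let $n$ be large and $\zeta\in Y_n$. Write $\zeta=\varphi(\xi)$, where $\varphi=\varphi_j+2\pi il$ and $\xi\in\D(\xi_0+2\pi ik,1)$. By \eqref{eq:growth} and \eqref{eq:koebe}, $|\varphi'(\xi)|\le Ce^{-\alpha n}$. For $p\ge0$ put
\[
y_p=2^p(2\xi_0+2),\qquad\gamma_p=\varphi(\xi+[y_p,y_{p+1}]),\qquad\ell_p=\operatorname{length}(\gamma_p).
\]
On $Y$ we have $\ln|f\circ\exp|<\xi_0+1$, while the opposite inequality holds on $\varphi(\D(\xi+y,y/2))$ for $y\ge y_0$. By Koebe's theorems, every point of $\gamma_p$ is therefore the centre of a disc of radius $c\ell_p$ disjoint from $Y$. In particular, $\ell_p\le C\dist(\zeta,\gamma_p)$.

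The arc $\gamma_0$ starts within $Ce^{-\alpha n}$ of $\zeta$. By Lemma~\ref{lem:b}(a), some $\gamma_{p_0}$ with $p_0\le Cn$ ends at distance at least $1$ from $\zeta$. So the curve $\gamma_0\cup\dots\cup\gamma_{p_0}$ crosses all the annuli
\[
A_i=\{\zeta':2^{-i-1}\le|\zeta'-\zeta|\le2^{-i}\},\qquad4\le i\le\alpha n .
\]
Each arc meets a bounded number of annuli. Hence at least half of the annuli meet at most $C$ of these arcs. Such an annulus $A_i$ meets an arc with $\ell_p\ge c2^{-i}$. Thus, for at least $cn$ values of $i$, the disc $\D(\zeta,2^{1-i})$ contains a disc of radius $c2^{-i}$ disjoint from $Y$.

Consider the standard dyadic grid and its translates by the vectors $(\frac13,\frac13)$ and $(\frac23,\frac23)$. The disc $\D(\zeta,2^{1-i})$ lies in a square of side $2^{4-i}$ of one of these three grids. Call a square of side at most $1$ \emph{perforated} if one of its descendants $q$ generations down is disjoint from $Y$. If $q$ is a large constant, then every $\zeta\in Y_n$ lies in at least $cn$ perforated squares which belong to one grid and whose generations are congruent modulo $q$. Fix the grid and the residue class. Inside a perforated square, the smaller perforated squares which meet $Y$ cover at most the fraction $1-4^{-q}$ of its area. So the points of $Y_n$ lying in $N$ perforated squares form a set of area at most $C(1-4^{-q})^N$. Summing over the $3q$ choices gives \eqref{eq:area}.
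\end{proof}

\begin{lem}\label{lem:poincare}
Suppose that $\PP(f)$ is bounded, and let $\Omega$ be the unbounded component of $\C\setminus\overline{\PP(f)}$. Then the series $G$ either diverges everywhere in $\Omega$ or converges there locally uniformly. It converges if there is a $t$-conformal measure $m$ without atoms at critical points such that $m(I(f))>0$.
\end{lem}
\begin{proof}
On a disc in $\Omega$ all inverse branches of all iterates are defined, and they omit $\PP(f)\cup\{\infty\}$. The first assertion follows from the spherical Koebe theorem (see \cite[Section 2]{BKZ18}). Every escaping orbit meets one of the sets
\[
A_R=\{z:2r_0\le x(z)\le R<x(f^n(z))\text{ for all }n\ge1\},\qquad R=1,2,\dots,
\]
so $m(A_R)>0$ for some $R$. The sets $f^{-n}(A_R)$ are pairwise disjoint. By \eqref{eq:fixed},
\[
\int_{A_R}G\,dm=\sum_{n\ge0}m(f^{-n}(A_R))\le1 .
\]
Hence $G$ is finite at some point of $A_R\subset\Omega$.
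\end{proof}

\section{Construction of measures with a given potential}\label{sec:constr}

In this section and the next we fix $t>\Theta$. By Lemma~\ref{lem:uniform}, there exist $\varepsilon,B>0$ such that
\begin{equation}\label{eq:tail}
\sum_{z\in f^{-1}(w),\ x(z)\ge y}Df(z)^{-t}\le Be^{-\varepsilon y}\qquad\text{for }x(w)\ge r_1,\ y\ge0 .
\end{equation}
For $y=0$ the sum runs over all preimages of $w$. Put
\[
M=bt+1,\qquad K=\max\big(4b,(4M+4)/\varepsilon\big),\qquad\Delta_0=2\ln K+\pi .
\]
Choose $r\ge\max(r_1,K\ln K,8\pi+1)$ with $Be^{-\varepsilon r}\le1/2$, and let
\[
V=\{x\ge r\},\qquad X=\{z\in I(f):x(f^n(z))>r\text{ for all }n\ge0\}.
\]
Let $\chi=\min(1,\max(0,x-r))$. For functions $g$ on $V$ we define the truncated operator
\[
Lg(w)=\sum_{z\in f^{-1}(w)}\chi(z)Df(z)^{-t}g(z),\quad w\in V,\qquad\text{and put}\quad v_n=L^n1 .
\]
Here $\chi g$ is extended by zero outside $V$. By \eqref{eq:tail}, $v_n\le2^{-n}$. Let $\|g\|$ be the sum of the supremum norm of $g$ and its Lipschitz constant for the metric $d$. The function $\chi g$ has Lipschitz constant at most $\|g\|$. So Lemma~\ref{lem:pair} and \eqref{eq:tail} show that
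\begin{equation}\label{eq:lip}
\|Lg\|\le C_0\|g\|
\end{equation}
for some $C_0\ge1$. They also show that $L$ preserves bounded continuous functions.

Finally, choose $s_0$ so large that all $a\ge s_0$ satisfy
\[
\frac aK\ge\max(r+1,8\pi\Delta_0),\quad E(a)\ge\max(2a,B,4K^{bt}a^M),\quad\frac a2\le\ln\frac{E(a)}K\le\ln(KE(a))\le2a .
\]
For $s>s_0$ we write $a_n=E^n(s)$ and consider the annuli
\[
W_n=W_n(s)=\Big\{\frac{a_n}K\le x\le Ka_n\Big\},\qquad W_n'=W_n'(s)=\Big\{\frac{2a_n}K\le x\le\frac{Ka_n}2\Big\}.
\]
We have $\chi=1$ on $W_n$, and $W_n$ contains every point within distance $8\pi\Delta_0$ of $W_n'$.

\begin{lem}\label{lem:window}
For $s>s_0$ and $n\ge0$ we have $v_n\ge a_n^{-M}$ on $W_n$, and
\[
\sum_{z\in f^{-1}(w)\setminus W_n'}Df(z)^{-t}\le a_{n+1}^{-M-1}\qquad\text{for }w\in W_{n+1}.
\]
\end{lem}
\begin{proof}
Let $w\in W_{n+1}$, so that $a_n/2\le\ln x(w)\le2a_n$. By Lemma~\ref{lem:b}(a), every preimage $z$ of $w$ satisfies $x(z)\ge a_n/(2b)\ge2a_n/K$. By \eqref{eq:tail}, those with $x(z)>Ka_n/2$ contribute at most $Ba_{n+1}^{-\varepsilon K/2}\le a_{n+1}^{-M-1}$. The preimage from Lemma~\ref{lem:b}(b) lies in $W_n'$. Starting from $v_0=1$, we obtain inductively
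\[
v_{n+1}(w)\ge(Ka_{n+1})^{-bt}a_n^{-M}\ge a_{n+1}^{-M}.\qedhere
\]
\end{proof}

Whenever $v_{n+1}(w)>0$, the numbers
\[
p_{n,w}(z)=\frac{\chi(z)Df(z)^{-t}v_n(z)}{v_{n+1}(w)},\qquad z\in f^{-1}(w),
\]
form a probability distribution. By Lemma~\ref{lem:window},
\begin{equation}\label{eq:leak}
p_{n,w}(\C\setminus W_n')\le1/a_{n+1}\qquad\text{for }w\in W_{n+1}.
\end{equation}
For a Borel function $g:V\to[0,1]$ put $u_n=L^ng/v_n$, with $u_n=0$ where $v_n=0$. Then $0\le u_n\le1$ and $u_{n+1}(w)=\sum_zp_{n,w}(z)u_n(z)$. Repeated use of \eqref{eq:leak} gives
\begin{equation}\label{eq:range}
\inf_{W_N'}u_N-\frac2{a_{N+1}}\le u_n(w)\le\sup_{W_N'}u_N+\frac2{a_{N+1}}\qquad\text{for }w\in W_n,\ n>N .
\end{equation}

\begin{lem}\label{lem:slow}
Let $s>s_0$ and let $g:V\to[0,1]$ be Lipschitz. Then
\[
\eta_n(g)=\sup\left\{\frac{|L^ng(w)-L^ng(\tilde w)|}{v_n(w)}:w,\tilde w\in W_n,\ d(w,\tilde w)\le8\pi\Delta_0\right\}
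\]
tends to $0$ as $n\to\infty$.
\end{lem}
\begin{proof}
Take such a pair $w,\tilde w$ in $W_{n+1}$ and apply Lemma~\ref{lem:pair} with $\Delta=O(1/a_{n+1})$. By \eqref{eq:lip}, the Lipschitz constant of $\chi L^ng$ is $O(C_0^n)$. Hence
\[
L^{n+1}g(\tilde w)=e^{O(\Delta)}\Big(L^{n+1}g(w)+O(C_0^n\Delta)\sum_{z\in f^{-1}(w)}Df(z)^{-t}\Big).
\]
By Lemma~\ref{lem:window}, the last sum is at most $a_n^Mv_{n+1}(w)+a_{n+1}^{-M-1}\le2a_n^Mv_{n+1}(w)$. Thus $\eta_{n+1}(g)=O(C_0^na_n^M/a_{n+1})$. This tends to $0$, since $a_{n+1}=e^{a_n}-1$ and $a_n\ge2^n$.
\end{proof}

Any two points $w,\tilde w\in W_{n+1}$ can be joined by a path with $\Delta\le\Delta_0$. Consider the bijection $z\mapsto\tilde z$ given by such a path. If $z\in W_n'$, then $d(z,\tilde z)\le8\pi\Delta_0$ and $\tilde z\in W_n$. Lemmas~\ref{lem:pair} and~\ref{lem:slow} (with $g=1$) show that for large $n$
\begin{equation}\label{eq:doeblin}
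Df(\tilde z)^{-t}v_n(\tilde z)\ge\delta\,Df(z)^{-t}v_n(z)\quad\text{for }z\in f^{-1}(w)\cap W_n',\qquad\delta=\tfrac12e^{-8t\Delta_0}.
\end{equation}
This leads to the main step of the proof.

\begin{prop}\label{prop:ratio}
There are probability measures $\mu_s$ on $V$, depending continuously on $s>s_0$, with the following property. If $n_k\to\infty$, $s_k\to s>s_0$ and $w_k\in W_{n_k}(s_k)$, then
\[
\frac{L^{n_k}g(w_k)}{v_{n_k}(w_k)}\to\mu_s(g)
\]
for every bounded continuous function $g$ on $V$.
\end{prop}
\begin{proof}
Fix $s$ and a Lipschitz function $g:V\to[0,1]$. Let $\osc_n$ be the oscillation of $u_n$ on $W_n$. Take a large $n$ and $w,\tilde w\in W_{n+1}$, labelled so that $v_{n+1}(\tilde w)\le v_{n+1}(w)$. For $z\in f^{-1}(w)\cap W_n'$ we have
\[
p_{n,\tilde w}(\tilde z)\ge\delta p_{n,w}(z),\qquad|u_n(z)-u_n(\tilde z)|\le\eta_n(g)+\eta_n(1).
\]
For each such $z$, remove the mass $\delta p_{n,w}(z)$ from $p_{n,w}$ at $z$ and from $p_{n,\tilde w}$ at $\tilde z$. By \eqref{eq:leak}, the two remaining measures have the same total mass, at most $1-\delta/2$, and each gives at most $1/a_{n+1}$ to the complement of $W_n$. Therefore
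\[
\osc_{n+1}\le(1-\delta/2)\osc_n+\eta_n(g)+\eta_n(1)+2/a_{n+1},
\]
and $\osc_n\to0$. Together with \eqref{eq:range}, this shows that there is a number $\mu_s(g)$ such that $\sup_{W_n}|u_n-\mu_s(g)|\to0$.

Choose points $w_n\in W_n$ and consider the probability measures $g\mapsto L^ng(w_n)/v_n(w_n)$. By \eqref{eq:range}, \eqref{eq:tail} and Lemma~\ref{lem:window}, for $n>N\ge1$ they give the set $\{x\ge y\}$ mass at most $a_N^MBe^{-\varepsilon y}+2/a_{N+1}$. So they form a tight sequence, and $\mu_s$ is a probability measure.

Given $\eta>0$ and $g$ as above, choose $N$ such that $|u_N-\mu_s(g)|\le\eta$ on $W_N(s)$ and $2/a_{N+1}<\eta$. For $s'$ close to $s$ we have $W_N'(s')\subset W_N(s)$. So \eqref{eq:range}, applied to $s'$, gives $|u_n-\mu_s(g)|\le2\eta$ on $W_n(s')$ for all $n>N$. This proves both the convergence and the continuity in $s$ for bounded Lipschitz functions, which is enough for weak convergence.
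\end{proof}

Let $L^*$ denote the dual action of $L$ on measures, and put $\Lambda_n(s)=\mu_{a_n}(v_n)$.

\begin{prop}\label{prop:mu}
For $s>s_0$ the following hold.
\begin{itemize}
\item[\rm(a)] $(L^*)^n\mu_{a_n}=\Lambda_n(s)\mu_s$ and $\Lambda_n(s)\ge a_n^{-M}/2$.
\item[\rm(b)] For $\mu_s$-almost every $z$ we have $z\in X$, $f^n(z)\in W_n$ for all large $n$, and $\kappa(z)=s$.
\item[\rm(c)] The measure $\mu_s$ has no atoms.
\end{itemize}
\end{prop}
\begin{proof}
Apply \eqref{eq:range} with $a_n$ in place of $s$, with $N=0$, and with $g$ the indicator of $V\setminus W_0(a_n)=V\setminus W_n$. This set is open in $V$, so we obtain
\begin{equation}\label{eq:conc}
\mu_{a_n}(V\setminus W_n)\le2/a_{n+1}.
\end{equation}
By Lemma~\ref{lem:window}, this gives the bound for $\Lambda_n(s)$. For $w_k\in W_k(a_n)=W_{n+k}(s)$ and a bounded continuous $g$,
\[
\frac{L^k(L^ng)(w_k)}{v_k(w_k)}=\frac{L^kv_n(w_k)}{v_k(w_k)}\cdot\frac{L^{n+k}g(w_k)}{v_{n+k}(w_k)}.
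\]
Letting $k\to\infty$ proves (a).

By (a), for $\mu_s$-almost every $z$ we have $\chi(f^n(z))>0$ for all $n$. By (a) and \eqref{eq:conc},
\[
\mu_s\{z:f^n(z)\notin W_n\}=\frac{\mu_{a_n}(\one_{V\setminus W_n}v_n)}{\Lambda_n(s)}\le\frac{4a_n^M}{a_{n+1}}.
\]
Now (b) follows from the Borel--Cantelli Lemma and Lemma~\ref{lem:kappa}.

Let $z$ be a point as in (b) and write $z_n=f^n(z)$. Since $\Lambda_n(s)\ge v_n(z_n)\mu_{a_n}(\{z_n\})$, part (a) gives
\[
\mu_s(\{z\})\le\frac{L^n\one_{\{z\}}(z_n)}{v_n(z_n)}=\prod_{k=0}^{n-1}p_{k,z_{k+1}}(z_k).
\]
Let $k$ be large. If $z_k\notin W_k'$, then the $k$-th factor is at most $1/a_{k+1}$. Otherwise apply \eqref{eq:doeblin} to the loop which runs once around the circle $\{|w|=|z_{k+1}|\}$. It sends $z_k$ to a different preimage of $z_{k+1}$, so the $k$-th factor is at most $1/(1+\delta)$. Hence the product tends to $0$.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

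We first extend $\mu_s$ to a measure on the whole set $I_{[s]}$. For $s>s_0$ let
\begin{equation}\label{eq:mubar}
\bar\mu_s=\sum_{i=1}^\infty(L^*)^i\mu_s+\sum_{i=0}^\infty\frac{\mu_{a_i}}{\Lambda_i(s)}.
\end{equation}
By Proposition~\ref{prop:mu}(a), $L^*\mu_{a_{i+1}}=\Lambda_1(a_i)\mu_{a_i}$. Integrating $v_i$ gives $\Lambda_{i+1}(s)=\Lambda_1(a_i)\Lambda_i(s)$. Hence $L^*\bar\mu_s=\bar\mu_s$. The measure $\bar\mu_s$ has no atoms and is carried by $X\cap I_{[s]}$.

To undo the truncation, for a Borel function $g\ge0$ on $\C$ we set
\[
Tg=\omega^{-1}\big(g+\LL((1-\chi)\GG g)\big)\quad\text{on }V,\qquad\bar m_s(g)=\bar\mu_s(Tg).
\]
This defines a possibly infinite measure $\bar m_s\ge\omega^{-1}\mu_s$, which depends on $s$ in a Borel way. Note that \eqref{eq:omega} gives
\begin{equation}\label{eq:LL}
L(\omega^{-1}g)=\omega^{-1}\LL(\chi g)\quad\text{on }V .
\end{equation}

\begin{lem}\label{lem:mbar}
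The measure $\bar m_s$ is carried by $I_{[s]}$, has no atoms and satisfies \eqref{eq:fixed}. So if it is finite, its normalisation belongs to $\EE_t$.
\end{lem}
\begin{proof}
If $g$ vanishes on the completely invariant set $I_{[s]}$, then so does $Tg$. If $g$ is the indicator of a point, then $Tg$ vanishes outside a countable set. This proves the first two assertions. Using $L^*\bar\mu_s=\bar\mu_s$, \eqref{eq:LL} and $\GG g=g+\GG\LL g$, we get
\[
\bar m_s(g)=\bar\mu_s\Big(\omega^{-1}\big(\LL(\chi g)+\LL((1-\chi)g)+\LL((1-\chi)\GG\LL g)\big)\Big)=\bar m_s(\LL g).\qedhere
\]
\end{proof}

Now take an arbitrary $m\in\EE_t$. Define
\[
h=\prod_{n=0}^\infty\chi\circ f^n,\qquad\mu=\omega h\,m .
\]
The measure $\mu$ is carried by $X$ and is finite on bounded sets.

\begin{lem}\label{lem:local}
We have $L^*\mu=\mu$, and $m(g)=\mu(Tg)$ for all Borel $g\ge0$.
\end{lem}
\begin{proof}
Since $h=\chi\cdot(h\circ f)$, equations \eqref{eq:LL} and \eqref{eq:fixed} give
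\[
\mu(Lg)=m(h\LL(\chi\omega g))=m(h\omega g)=\mu(g).
\]
Next, $(1-\chi\circ f^n)\,h\circ f^{n+1}=h\circ f^{n+1}-h\circ f^n$, and $h\circ f^n\to1$ on $I(f)$. So \eqref{eq:fixed} gives
\[
\mu(Tg)=m\Big(g\Big(h+\sum_{n\ge0}(1-\chi\circ f^n)\,h\circ f^{n+1}\Big)\Big)=m(g).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:fast}
We have $\kappa>0$ $\mu$-almost everywhere, and $\mu\{\kappa\le S\}<\infty$ for every $S>0$.
\end{lem}
\begin{proof}
We have $\mu(L(\omega^{-1}))=\mu(\omega^{-1})\le1$. By Lemma~\ref{lem:b}, $L(\omega^{-1})\ge2^{-t}x^{-2bt}$ outside a bounded set. Hence $\mu(x^{-2bt})<\infty$. Let
\[
U=\{z\in X:x(z)>\tfrac K2\ln x(f(z))\}.
\]
By \eqref{eq:tail}, $L\one_U\le Bx^{-\varepsilon K/2}\le Bx^{-2bt}$, so $\mu(U)<\infty$. Consequently,
\begin{equation}\label{eq:BC}
\sum_{n\ge0}\mu(f^{-n}(U))=\sum_{n\ge0}\mu(\one_Uv_n)\le2\mu(U)<\infty .
\end{equation}
If $z\in X\setminus U$, then $x(f(z))\ge e^{2x(z)/K}$. Since $x(z)\ge K\ln K$, this implies $x(f(z))/K\ge E(x(z)/K)$. By Lemma~\ref{lem:kappa}, a point $z\in X$ whose orbit avoids $U$ therefore has $\kappa(z)\ge x(z)/K$. By \eqref{eq:BC}, almost every orbit eventually avoids $U$, so $\kappa>0$ almost everywhere. Moreover, $X\cap\{\kappa\le S\}$ is contained in $\{x\le KS\}\cup\bigcup_nf^{-n}(U)$, which has finite measure.
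\end{proof}

\begin{proof}[Proof of Theorem {\rm B(a)} and {\rm(b)}]
Let $m$ and $\mu$ be as above. Let $A\subset(s_0,\infty)$ be a bounded Borel set, let $g:V\to[0,1]$ be continuous and let $u_n=L^ng/v_n$. Using $(L^*)^n\mu=\mu$ twice, we find
\[
\int_{\{\kappa\in A\}}g\,d\mu=\int_{\{\kappa\in E^n(A)\}}u_nv_n\,d\mu=\int_{\{\kappa\in A\}}u_n\circ f^n\,d\mu .
\]
If $\kappa(z)\in A$, then the numbers $E^{-n}(x(f^n(z)))$ tend to $\kappa(z)>s_0$, so Proposition~\ref{prop:ratio} gives $u_n(f^n(z))\to\mu_{\kappa(z)}(g)$. By Lemma~\ref{lem:fast} and bounded convergence,
\begin{equation}\label{eq:disint}
\mu|_{\{\kappa\in A\}}=\int_A\mu_s\,d(\kappa_*\mu)(s).
\end{equation}

Let $\Gamma=[s_0+1,E(s_0+1))$, which we identify with $\T$. For $i\ge0$ define a finite measure $\nu_i$ on $\Gamma$ by $\nu_i(A)=\mu\{\kappa\in E^i(A)\}$, and write $\nu=\nu_0$. By \eqref{eq:disint},
\[
\nu(A)=\int_{\{\kappa\in E^i(A)\}}v_i\,d\mu=\int_A\Lambda_i\,d\nu_i .
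\]
Thus
\[
\mu|_{\{\kappa\in E^i(\Gamma)\}}=\int_\Gamma\frac{\mu_{E^i(s)}}{\Lambda_i(s)}\,d\nu(s),\qquad
\mu|_{\{\kappa\in E^{-i}(\Gamma)\}}=(L^*)^i\big(\mu|_{\{\kappa\in\Gamma\}}\big)=\int_\Gamma(L^*)^i\mu_s\,d\nu(s).
\]
The intervals $E^i(\Gamma)$, $i\in\Z$, form a partition of $(0,\infty)$. By Lemma~\ref{lem:fast} and \eqref{eq:mubar}, $\mu=\int_\Gamma\bar\mu_s\,d\nu(s)$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:repr}
m=\int_\Gamma\bar m_s\,d\nu(s).
\end{equation}
Together with Lemma~\ref{lem:mbar}, this proves (a).

Let $\T_t$ be the Borel set of those $s\in\Gamma$ for which $\bar m_s$ is finite, and for these $s$ put $m_{[s]}=\bar m_s/\bar m_s(\C)$. By \eqref{eq:repr}, the measure $\nu$ is carried by $\T_t$ and $d(\Phi_*m)(s)=\bar m_s(\C)\,d\nu(s)$. So \eqref{eq:repr} reads
\[
m=\int_{\T_t}m_\theta\,d(\Phi_*m)(\theta).
\]
In particular, if $m$ is carried by $I_\theta$, then $\theta\in\T_t$ and $m=m_\theta$. Applying this to the normalised restriction of $m_\theta$ to a completely invariant set of positive measure, we see that $m_\theta$ is ergodic. Conversely, for any probability measure $\sigma$ on $\T_t$, the measure $\int m_\theta\,d\sigma(\theta)$ belongs to $\EE_t$ and is sent to $\sigma$ by $\Phi$. This proves (b).
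\end{proof}

\begin{proof}[Proof of Theorem {\rm B(c)}]
If $G$ diverges, then $\T_t=\emptyset$ by Lemma~\ref{lem:poincare}. Suppose that $G$ converges, and let $g:\C\to[0,1]$ be continuous. By Lemma~\ref{lem:poincare}, $Tg$ is continuous on $V$. By Lemma~\ref{lem:b}(a), $Tg=\omega^{-1}g$ outside a bounded set. Hence $Tg\le Ce^{-tx}$ on $V$.

By \eqref{eq:LL}, $\omega^{-1}\GG g=Tg+L(\omega^{-1}\GG g)$. We iterate this identity. The remainder $L^j(\omega^{-1}\GG g)$ is at most $\omega^{-1}\sum_{n\ge j}\LL^n1$, which tends to $0$. Thus
\begin{equation}\label{eq:green}
\omega^{-1}\GG g=\sum_{j=0}^\infty L^jTg .
\end{equation}
Let $w_k\to\infty$ and $[x(w_k)]\to\theta=[s]$, where $s\in\Gamma$. Write $x(w_k)=E^{n_k}(s_k)$ with $s_k\to s$ and $n_k\to\infty$. We evaluate \eqref{eq:green} at $w_k$, divide by $v_{n_k}(w_k)$ and apply Proposition~\ref{prop:ratio} to each term.

For $i\ge0$, the term with $j=n_k+i$ tends to $\mu_s(L^iTg)$ and is at most $C2^{-i}$. For $1\le i\le n_k$, the term with $j=n_k-i$ equals
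\[
\frac{L^jTg(w_k)/v_j(w_k)}{L^jv_i(w_k)/v_j(w_k)},\qquad\text{where }w_k\in W_j(a),\ a=E^i(s_k).
\]
It tends to $\mu_{a_i}(Tg)/\Lambda_i(s)$. By \eqref{eq:range} with $N=0$ (or directly, if $j=0$), the numerator is at most $C(e^{-ta/K}+1/E(a))$ and the denominator is at least $a^{-M}-2/E(a)\ge a^{-M}/2$. So the term is at most $C/a\le C2^{-i}$. By dominated convergence and \eqref{eq:mubar},
\[
\frac{\GG g(w_k)}{\omega(w_k)v_{n_k}(w_k)}\to\bar m_s(g)<\infty .
\]
Taking $g=1$, we see that $\theta\in\T_t$. Taking the quotient, we get $\GG g(w_k)/G(w_k)\to m_\theta(g)$, which is the stated formula. Since it holds for all such sequences $w_k$, a diagonal argument shows that $m_\theta$ depends continuously on $\theta$.
\end{proof}

It remains to treat small exponents. Let $t>0$ be arbitrary and $m\in\EE_t$. Every escaping orbit enters $V_0$, so $m(V_0)>0$. Since $m(\LL^21)=1$, Proposition~\ref{prop:Theta}(a) gives $t\ge\Theta$. This completes the proof of Theorem~B.

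\section{Hyperbolic maps -- proof of Theorem A}

Let $f\in\RR$ be hyperbolic. The Fatou components of $f$ are simply connected \cite{EL92}. So $\overline{\PP(f)}$ lies in finitely many disjoint closed Jordan discs in the Fatou set, and $J(f)$ is contained in the domain $\Omega$ of Lemma~\ref{lem:poincare}.

\begin{lem}\label{lem:hyp}
If $P(f,t)<0$, then $G$ converges in $\Omega$. Moreover, $\Theta\le t_0$, and if $\Theta<t_0$, then $G$ diverges for $t=t_0$.
\end{lem}
\begin{proof}
On $J(f)$ the function $\LL1$ is positive and lower semicontinuous. It tends to $\infty$ at infinity by Lemma~\ref{lem:b}(b). Hence $\LL1\ge c$ and $\LL^{n+1}1\ge c\LL^n1$ on $J(f)$. So if $P(f,t)<0$, then all terms $\LL^n1$ are finite and $G$ converges. This applies to every $t>t_0$, and Proposition~\ref{prop:Theta}(a) gives $\Theta\le t_0$.

Suppose that $\Theta<t_0$ and that $G$ converges for $t=t_0$. Conjugating by a translation affects neither assumption, so we may suppose that $0\in\PP(f)$. Then $J(f)$ stays away from $0$. For $t>\Theta$ consider on $J(f)$ the operator
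\[
\mathcal Ng(w)=\sum_{z\in f^{-1}(w)}Df(z)^{-t}g(z)=\omega(w)^{-1}\LL(\omega g)(w),\qquad Q_n(t)=\sup_{J(f)}\mathcal N^n1 .
\]
The inverse branches of $f^n$ on discs in $\Omega$ omit $0$, so Koebe's theorems apply to their logarithms. Hence the values of $\mathcal N^n1$ on a compact subset of $J(f)$ are comparable, uniformly in $n$. For the same reason $Z(t,\varepsilon,\cdot)$ is locally bounded in $\Omega$, for some $\varepsilon>0$. By Lemma~\ref{lem:uniform} it is bounded on $J(f)$, so $Q_n(t)<\infty$.

Let $t=t_0$. By this bound and Lemma~\ref{lem:b}(a), there is $R$ such that $\mathcal N\one_{\{|z|>R\}}\le1/2$ on $J(f)$ and $\mathcal N1(w)\le1/2$ for $|w|>R$. Fix $w_0\in J(f)$ and let $q_n=\mathcal N^n1(w_0)$. Then
\[
q_n\le C\LL^n1(w_0)+q_{n-1}/2,\qquad Q_n(t_0)\le\max(Cq_n,Q_{n-1}(t_0)/2).
\]
Since $\LL^n1(w_0)\to0$, we get $q_n\to0$ and $Q_n(t_0)<1$ for some $n$. By H\"older's inequality, $\ln Q_n$ is convex, hence continuous, on $(\Theta,\infty)$. So $Q_n(t)<1$ for some $t<t_0$. As $\LL^{kn}1\le\omega Q_n(t)^k$, this gives $P(f,t)<0$, contrary to Theorem~\ref{thm:BKZ}(a).
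\end{proof}

\begin{proof}[Proof of Theorem {\rm A}]
(a) Let $t>t_0$. There are no critical points in $J(f)$, so by Theorem~\ref{thm:BKZ} every $t$-conformal measure belongs to $\EE_t$. By Lemma~\ref{lem:hyp}, $t>\Theta$ and $G$ converges. By Theorem~B, the map $\sigma\mapsto\int m_\theta\,d\sigma$ is a continuous affine bijection with the stated inverse. Its domain is compact, so it is a homeomorphism. If $m$ is ergodic, then the invariant function $\Phi$ is constant almost everywhere, so $m$ is one of the measures $m_\theta$.

(b) Let $t=t_0>\Theta$. By Lemma~\ref{lem:hyp} and Theorem~\ref{thm:BKZ}, $G$ diverges, $P(f,t_0)=0$ and a $t_0$-conformal measure exists. By Lemma~\ref{lem:poincare}, every such measure vanishes on $I(f)$.

Uniqueness follows by the standard argument. Let $m,m'$ be $t_0$-conformal. For $z\in J(f)\setminus I(f)$ choose $n_k\to\infty$ such that $f^{n_k}(z)$ is bounded, and pull back discs of a fixed small radius centred at these points. By Koebe's theorem and the last assertion of Theorem~\ref{thm:BKZ}(c), there are radii $\rho_k\to0$ such that both measures of $\D(z,\rho_k)$ are comparable to $\rho_k^{t_0}$, with constants independent of $k$. By \cite[Theorem~2.12]{Mat95}, $m$ and $m'$ are equivalent. By \eqref{eq:fixed}, the density $\psi=dm'/dm$ satisfies $\psi\circ f=\psi$ almost everywhere. If $m\ne m'$, then the normalised restriction of $m$ to $\{\psi>1\}$ is a $t_0$-conformal measure which is not equivalent to $m$. This is a contradiction.
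\end{proof}

\section{Area and dimension -- proof of Theorems C and D}

\begin{proof}[Proof of Theorem {\rm C}]
The normalised spherical area on $I(f)$ belongs to $\EE_2$, and $\Theta<2$. By Theorem~B, it is carried by $\{\kappa>0\}$ and its conditional measures on the sets $I_\theta$ are the ergodic measures $m_\theta$. So a completely invariant Borel set $S\subset I(f)$ coincides almost everywhere with $\Phi^{-1}\{\theta\in\T_2:m_\theta(S)=1\}$.

Suppose that some $I_{[s]}$, $s\in\Gamma$, has positive area. Then $m_{[s]}$ is the normalised spherical area on this set, so $\mu_s$ is absolutely continuous. By Proposition~\ref{prop:mu}(b), for some $N$ the set
\[
X_N=\{z\in X:f^n(z)\in W_n\text{ for all }n\ge N\}
\]
has positive area. Let $z\in X_N$ be a density point. Let $\xi_n$ be a logarithm of $f^n(z)$ and let $x_n=\re\xi_n$. For large $n$ consider the rectangle
\[
R_n=\{\xi:x_n/2<\re\xi<4K^2x_n,\ |\im(\xi-\xi_n)|<x_n\},
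\]
and pull it back along the orbit in logarithmic coordinates. By \eqref{eq:koebe}, the first pull-back has bounded diameter and the second has diameter $O(1/x_{n-1})$. Further steps do not increase the diameter, since $r\ge8\pi+1$. We obtain a univalent map on $R_n$ which sends $\xi_n$ to $\xi_0$, and its image shrinks to $\xi_0$ as $n\to\infty$.

On the disc $\D(\xi_n+2K^2x_n,x_n/2)\subset R_n$ we have $\re\xi>Ka_n$, so its image contains no logarithm of a point of $X_N$. By Koebe's theorem, this image contains a disc whose radius is comparable to its distance from $\xi_0$. Hence $z$ is not a density point, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem {\rm D}]
If $r$ is large, then the preimages $z$ of a point $w\in V$ form at most two arithmetic progressions with difference $2\pi i$, and
\begin{equation}\label{eq:cos}
|\re z|=x(w)+O(1),\qquad|f'(z)|\asymp|w|,\qquad Df(z)\asymp|z| .
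\end{equation}
In particular, $\Theta=1$. The measure $m_\theta$ is a countable sum of weighted pull-backs of measures $\mu_s$ by conformal maps. So it is enough to prove the theorem for $\mu_s$, $s>s_0$. We write $z_n=f^n(z)$.

By Proposition~\ref{prop:mu}(a), under $\mu_s$ the conditional distribution of $z_n$ given $z_{n+1}=w$ is $p_{n,w}$. Summing \eqref{eq:doeblin} and using \eqref{eq:leak}, we see that for large $n$ the values of $v_n$ on $W_n$ are uniformly comparable. A point $w\in W_{n+1}$ has at least $ca_{n+1}$ preimages of modulus comparable to $a_{n+1}$, and they lie in $W_n$. Hence $p_{n,w}(z)\le Ca_{n+1}^{t-1}|z|^{-t}$ for $z\in W_n$. With \eqref{eq:leak} and \eqref{eq:cos}, this gives, for $w\in W_{n+1}$,
\begin{equation}\label{eq:p}
p_{n,w}\{|z|>2^na_{n+1}\}\le C2^{-n(t-1)}+\frac1{a_{n+1}},\qquad p_{n,w}(\D(\zeta,R))\le\frac{CR}{a_{n+1}}\quad(\zeta\in\C,\ R\ge1).
\end{equation}
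By the Borel--Cantelli Lemma and \eqref{eq:cos}, for almost every $z$ and all large $n$,
\begin{equation}\label{eq:typical}
z_n\in W_n,\qquad ca_{n+1}\le|z_n|\le2^na_{n+1}.
\end{equation}

\smallskip\noindent\emph{Upper bound.}
By \eqref{eq:typical}, $x(z_{n+1})=a_{n+1}+O(n)$. So by \eqref{eq:cos}, for all large $n$ the point $z_n$ lies in
\[
S_n=\{\zeta:\big||\re\zeta|-a_{n+1}\big|\le Cn,\ |\zeta|\le2^na_{n+1}\}.
\]
Taking preimages under $f$ does not increase Hausdorff dimension. It therefore suffices to consider, for large $N$, the set of points $\zeta$ with $f^{n-N}(\zeta)\in S_n$ for all $n\ge N$. Cover $S_n$ by $Cn2^na_{n+1}$ unit discs. For large $n$, each disc has at most $\prod_{k<n}C2^ka_{k+1}\le a_n^2$ pull-backs passing through $S_{n-1},\dots,S_N$. By \eqref{eq:cos}, each pull-back has diameter at most $C/a_{n+1}$. Since $n2^na_n^2=a_{n+1}^{o(1)}$, the set has dimension at most $1$.

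\smallskip\noindent\emph{Lower bound.}
Let $z\in X$ satisfy \eqref{eq:typical} for large $n$, and put $\rho_n=1/(4|(f^n)'(z)|)$. By \eqref{eq:cos} and \eqref{eq:typical},
\[
\rho_n=a_{n+1}^{-1+o(1)},\qquad\rho_n/\rho_{n+1}\le C2^na_{n+2}.
\]
Given a small $\rho>0$, choose $n$ with $\rho_{n+1}<\rho\le\rho_n$. The inverse branch of $f^n$ along the orbit of $z$ is defined on $\D(z_n,1)$. By Koebe's one-quarter theorem, $f^n$ maps $\D(z,\rho)$ into $\D(z_n,\rho/\rho_n)\subset\D(z_n,1)$. Then $f^{n+1}$ maps it into $\D(z_{n+1},C\rho/\rho_{n+1})$. Let $X_N$ be as in the previous proof. Applying the second estimate in \eqref{eq:p} at the times $n$ and $n+1$, we get, for $n\ge N$,
\[
\mu_s(X_N\cap\D(z,\rho))\le\frac C{a_{n+1}}\cdot\frac{\rho}{\rho_{n+1}a_{n+2}}\le\frac{C2^n\rho}{\rho_na_{n+1}}=\rho\,a_{n+1}^{o(1)}=\rho^{1-o(1)}.
\]
So the restriction of $\mu_s$ to $X_N$ has lower local dimension at least $1$ almost everywhere. It therefore vanishes on Borel sets of dimension less than $1$. The sets $X_N$ exhaust $\mu_s$, which ends the proof.
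\end{proof}

\begin{thebibliography}{McM87}

\bibitem[BKZ09]{BKZ09} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Hyperbolic dimension of Julia sets of meromorphic maps with logarithmic tracts}, Int. Math. Res. Not. IMRN (2009), 615--624.

\bibitem[BKZ12]{BKZ12} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Bowen's formula for meromorphic functions}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 1165--1189.

\bibitem[BKZ18]{BKZ18} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Conformal measures for meromorphic maps}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 247--266. Statement numbers refer to the arXiv preprint of August 2016.

\bibitem[DU91]{DU91} M.~Denker and M.~Urba\'nski, \emph{On Sullivan's conformal measures for rational maps of the Riemann sphere}, Nonlinearity \textbf{4} (1991), 365--384.

\bibitem[EL92]{EL92} A.~Eremenko and M.~Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier \textbf{42} (1992), 989--1020.

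\bibitem[JM95]{JM95} P.~Jones and N.~Makarov, \emph{Density properties of harmonic measure}, Ann. of Math. (2) \textbf{142} (1995), 427--455.

\bibitem[KR97]{KR97} P.~Koskela and S.~Rohde, \emph{Hausdorff dimension and mean porosity}, Math. Ann. \textbf{309} (1997), 593--609.

\bibitem[Lyu87]{Lyu87} M.~Lyubich, \emph{The measurable dynamics of the exponential}, Siberian Math. J. \textbf{28} (1987), 780--793.

\bibitem[Mat95]{Mat95} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[McM87]{McM87} C.~McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. \textbf{300} (1987), 329--342.

\bibitem[MU08]{MU08} V.~Mayer and M.~Urba\'nski, \emph{Geometric thermodynamic formalism and real analyticity for meromorphic functions of finite order}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 915--946.

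\bibitem[MU10]{MU10} V.~Mayer and M.~Urba\'nski, \emph{Thermodynamical formalism and multifractal analysis for meromorphic functions of finite order}, Mem. Amer. Math. Soc. \textbf{203} (2010), no.~954.

\bibitem[MU20a]{MU20} V.~Mayer and M.~Urba\'nski, \emph{Thermodynamic formalism and integral means spectrum of logarithmic tracts for transcendental entire functions}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1709.05166.

\bibitem[MU20b]{MUs} V.~Mayer and M.~Urba\'nski, \emph{Thermodynamic formalism and geometric applications for transcendental meromorphic and entire functions}, arXiv:2007.15875.

\bibitem[MZ21]{MZ21} V.~Mayer and A.~Zdunik, \emph{The failure of Ruelle's property for entire functions}, Adv. Math. \textbf{379} (2021); arXiv:1902.03753.

\bibitem[Prz99]{Prz99} F.~Przytycki, \emph{Conical limit set and Poincar\'e exponent for iterations of rational functions}, Trans. Amer. Math. Soc. \textbf{351} (1999), 2081--2099.

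\bibitem[PRS03]{PRS03} F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov, \emph{Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps}, Invent. Math. \textbf{151} (2003), 29--63.

\bibitem[SZ03]{SZ03} D.~Schleicher and J.~Zimmer, \emph{Escaping points of exponential maps}, J. London Math. Soc. (2) \textbf{67} (2003), 380--400.

\bibitem[Shw19]{Shw19} O.~Shwartz, \emph{Thermodynamic formalism for transient potential functions}, Comm. Math. Phys. \textbf{366} (2019); arXiv:1711.03627.

\bibitem[Sul83]{Sul83} D.~Sullivan, \emph{Conformal dynamical systems}, Geometric dynamics, Lecture Notes in Math., vol.~1007, Springer, 1983, 725--752.

\bibitem[Sul87]{Sul87} D.~Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\bibitem[Tho16]{Tho16} K.~Thomsen, \emph{Dissipative conformal measures on locally compact spaces}, Ergodic Theory Dynam. Systems \textbf{36} (2016); arXiv:1312.5969.

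\bibitem[UZ03]{UZ03} M.~Urba\'nski and A.~Zdunik, \emph{The finer geometry and dynamics of the hyperbolic exponential family}, Michigan Math. J. \textbf{51} (2003), 227--250.

\end{thebibliography}

\end{document}
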